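\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\Fou}{\mathcal{F}}
\newcommand{\Nt}{\mathcal{N}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\sgn}{sign}

\begin{document}
\title[Uniqueness of quasi-greedy basis]{Uniqueness of quasi-greedy basis\\ in nonlocally convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dilworth, Kalton and Kutzarova proved in 2003 that $c_0$ is the only Banach space with a unique quasi-greedy basis. The natural nonlocally convex candidates, the spaces $\ell_p$ for $0<p<1$, were later shown to have conditional quasi-greedy bases. We prove that there is nevertheless a continuum of nonlocally convex spaces with a unique quasi-greedy basis, among them the Orlicz sequence space $\ell\log\ell$. We characterize uniqueness for Orlicz functions with monotone index; in particular, $\ell^p(\log\ell)^\alpha$ has a unique quasi-greedy basis if and only if $p\le1$ and $\alpha>0$. We also show that $\ell(\log\ell)^\alpha$ has a unique truncation quasi-greedy basis if and only if $\alpha\ge1/2$.
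\end{abstract}
\maketitle

\section{Introduction}\noindent
Once a space is known to have a basis of a certain kind, one wants to know whether that basis is unique. For normalized unconditional bases of Banach spaces the answer is classical: uniqueness up to equivalence holds exactly in $c_0$, $\ell_1$ and $\ell_2$ \cite{LP,LZ}. Kalton \cite{Kalton} found that the list is much longer without local convexity. It then contains $\ell_p$ for $0<p<1$ and many other Orlicz sequence spaces. We study the same question for quasi-greedy bases, which were introduced in \cite{KT} and are the bases for which the thresholding greedy algorithm converges \cite{Woj}. We first fix the terminology.

Let $\XX$ be an infinite-dimensional quasi-Banach space over the real or complex field $\FF$. By a \emph{basis} we mean a bounded sequence $\XB=(x_n)_{n=1}^\infty$ with dense linear span that has a bounded sequence $(x_n^*)_{n=1}^\infty$ of biorthogonal functionals. Semi-normalized Schauder bases are a particular case. The \emph{coefficient transform} $\Fou f=(x_n^*(f))_{n=1}^\infty$ is bounded from $\XX$ into $c_0$. For a finite set $A\subset\NN$ we put
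\[
S_Af=\sum_{n\in A}x_n^*(f)\,x_n,
\]
and we call $A$ a \emph{greedy set} of $f$ if $\abs{x_n^*(f)}\ge\abs{x_k^*(f)}$ whenever $n\in A$ and $k\notin A$. The basis is \emph{quasi-greedy} if, for some constant $C$, we have $\norm{S_Af}\le C\norm{f}$ for every $f$ and every greedy set $A$ of $f$. It is \emph{democratic} if the quasi-norm of $\sum_{n\in A}x_n$ is equivalent to a nondecreasing function of $\abs{A}$. The bases with both properties are the \emph{almost greedy} ones \cite{DKKT,AABW}.

We say that $\XX$ has a \emph{unique quasi-greedy basis} if it has one and any two are equivalent. Since semi-normalized unconditional bases are quasi-greedy, this is a severe restriction. For Schauder bases of Banach spaces it is completely understood.

\begin{theorem}[{\cite[Section 8]{DKK}}]\label{thm:DKK}
Up to isomorphism, $c_0$ is the only Banach space with a unique quasi-greedy Schauder basis.
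\end{theorem}

Kalton's results lead to the question of whether some nonlocally convex space has a unique quasi-greedy basis. The case of $\ell_p$, $0<p<1$, was raised in \cite{AABW}. Albiac, Ansorena and Wojtaszczyk \cite{AAW} refuted uniqueness there: extending the work of Dilworth and Mitra on $\ell_1$ \cite{DM}, they found uncountably many nonequivalent conditional almost greedy bases of $\ell_p$. The construction of conditional quasi-greedy bases in \cite{DKK} relies on averaging projections, and these have recently been shown to remain bounded in some nonlocally convex Lorentz spaces \cite{AAB26}. In the direction of uniqueness, it is known that all quasi-greedy bases of $\ell_p$ and $H_p$, $0<p<1$, and of some related spaces, are democratic \cite{AAW2,AABe}. As far as we know, no nonlocally convex space with a unique quasi-greedy basis has been found. We show that such spaces exist and include classical ones.

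A \emph{symmetric sequence space} will be a solid quasi-Banach lattice $\Sym\subset\FF^\NN$ whose quasi-norm is invariant under permutations and whose unit vectors $(e_k)_{k=1}^\infty$ form a normalized Schauder basis. Its \emph{fundamental function} $\varphi(m)=\norm{\sum_{k=1}^me_k}$ is nondecreasing and doubling. The symbols $\norm{f}_p$ and $\norm{f}_\infty$ always refer to the coordinates $f(k)$ of a sequence $f$. For $\delta>0$ set
\[
B_\delta=\{f\in\Sym\colon\norm{f}\le1,\ \norm{f}_\infty\le\delta\}
\]
and
\[
\eta(\delta)=\sup\Big\{\Big\lVert\sum_k a(k)f_k\Big\rVert\colon a\in B_\delta\cap c_{00},\ f_k\in B_\delta\Big\}.
\]
The condition $\eta(1)<\infty$ says that the unit vectors dominate every bounded sequence. In the language of Turpin's galbs \cite{Turpin,AB}, it says that $\Sym$ is self-galbed. We call $\Sym$ \emph{strictly self-galbed} if
\[
\eta(1)<\infty\quad\text{and}\quad\lim_{\delta\to0^+}\eta(\delta)=0.
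\]
The spaces $\ell_p$, $0<p\le1$, have $\eta\equiv1$, so they satisfy only the first condition.

\begin{theorem}\label{thm:main}
Every quasi-greedy basis of a strictly self-galbed symmetric sequence space is equivalent to the unit vector basis.
\end{theorem}

The hypothesis is also necessary within a large class of Orlicz sequence spaces $\ell_F$. We say that an Orlicz function $F$, not necessarily convex, has \emph{monotone index with limit $p$} if, on some interval $(0,t_0]$, $F$ is continuously differentiable and $tF'(t)/F(t)$ is monotone, with limit $p\in(0,\infty)$ at zero. If $p>1$, then $\ell_F$ is locally convex and Theorem~\ref{thm:DKK} rules out uniqueness. The next theorem covers the remaining range.

\begin{theorem}\label{thm:Orlicz}
Let $F$ have monotone index with limit $p\le1$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\ell_F$ has a unique quasi-greedy basis.
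\item Every almost greedy Schauder basis of $\ell_F$ is unconditional.
\item $\lim_{t\to0^+}F(t)/t^p=\infty$.
\item $\ell_F$ is strictly self-galbed.
\end{enumerate}
\end{theorem}

For $0<p<\infty$ and real $\alpha$, let $\ell^p(\log\ell)^\alpha$ be the Orlicz space given by $F(t)=t^p\log^\alpha(1/t)$ near zero. The index of this function is $p-\alpha/\log(1/t)$. Hence the space has a unique quasi-greedy basis if and only if $p\le1$ and $\alpha>0$. Different pairs $(p,\alpha)$ in this range give nonequivalent fundamental functions and therefore, by uniqueness, nonisomorphic spaces.

In some of these spaces uniqueness holds in an even larger class of bases. A basis is \emph{truncation quasi-greedy} if, for some constant $C$,
\[
\min_{n\in A}\abs{x_n^*(f)}\,\Big\lVert\sum_{n\in A}\sgn(x_n^*(f))\,x_n\Big\rVert\le C\norm{f}
\]
for every $f$ and every nonempty greedy set $A$ of $f$. Every quasi-greedy basis of a quasi-Banach space is truncation quasi-greedy \cite[Theorem 4.13]{AABW}. For this class a second critical exponent appears.

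\begin{theorem}\label{thm:TQG}
If $0<p\le1$ and $\alpha\ge1/2$, then every truncation quasi-greedy basis of $\ell^p(\log\ell)^\alpha$ is equivalent to the unit vector basis. For $p=1$ this fails for every $\alpha<1/2$.
\end{theorem}

Section~\ref{sect:main} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sect:Orlicz} we apply it to Orlicz spaces and construct the conditional bases needed for Theorem~\ref{thm:Orlicz}. In Section~\ref{sect:TQG} we prove Theorem~\ref{thm:TQG} and restate it in terms of partial unconditionality. Constants implicit in $\lesssim$ and $\approx$ depend only on the space and the basis.

\section{Quasi-greedy bases of strictly self-galbed spaces}\label{sect:main}\noindent
Let $\Sym$ be strictly self-galbed. The Aoki--Rolewicz renorming, followed by a rescaling, preserves all our hypotheses, so we assume that the quasi-norm is an $r$-norm for some $0<r\le1$. We write $P_N$ for the projection onto the first $N$ coordinates, and $Q_N=I-P_N$.

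Every bounded sequence $(f_k)$ in $\Sym$ defines an operator $V$ with $Ve_k=f_k$ and $\norm{V}\le\eta(1)\sup_k\norm{f_k}$. Moreover, if $K,L\ge1$, $\norm{a}\le K$ and $\sup_k\norm{Ve_k}\le L$, then
\begin{equation}\label{eq:strict}
\norm{Va}\le\eta(\delta)KL\quad\text{whenever }\norm{a}_\infty\le\delta\text{ and }\sup_k\norm{Ve_k}_\infty\le\delta.
\end{equation}
Taking for $f_k$ suitable unimodular multiples of $e_1$ gives $\norm{a}_1\le\eta(1)\norm{a}$. So $\varphi$ is unbounded, and each $B_\delta$ contains a vector of quasi-norm one. Using that vector in place of $e_1$ we obtain, for $K\ge1$,
\begin{equation}\label{eq:SA}
\norm{a}_1\le\eta(\delta)K\quad\text{whenever }\norm{a}\le K\text{ and }\norm{a}_\infty\le\delta.
\end{equation}
In particular $m/\varphi(m)\le\eta(1/\varphi(m))\to0$, so $\Sym$ is not locally convex.

Fix a basis $\XB=(x_n)_{n=1}^\infty$ of $\Sym$. For now we assume only that it is truncation quasi-greedy. Let $T$ be the bounded operator with $Te_n=x_n$, so that $\Fou Ta=a$ for $a\in\Sym$. Our goal is to show that $T$ is bounded below. For $0<s\le t$ and $f\in\Sym$ put
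\[
A_t(f)=\{n\colon\abs{x_n^*(f)}>t\},\qquad G_tf=S_{A_t(f)}f,\qquad G_{s,t}f=G_sf-G_tf.
\]
We fix $C\ge1$ such that, for all $n$ and $f$,
\[
\norm{x_n}\le C,\quad\norm{x_n}_1\le C,\quad\norm{f}_1\le C\norm{f},\quad\norm{\Fou f}_\infty\le C\norm{f},
\]
and
\begin{equation}\label{eq:box}
\Big\lVert\sum_{n\in A_t(f)}a_nx_n\Big\rVert\le C\norm{f}\quad\text{whenever }t>0\text{ and }\abs{a_n}\le t.
\end{equation}
To justify \eqref{eq:box}, let $\varepsilon_n=\sgn(x_n^*(f))$. Every $B\subset A_t(f)$ is a greedy set of $\sum_{n\in A_t(f)}\varepsilon_nx_n$. Two applications of truncation quasi-greediness therefore give $t\norm{\sum_{n\in B}\varepsilon_nx_n}\lesssim\norm{f}$. It remains to use that finite families in an $r$-Banach space satisfy $\norm{\sum_nb_nf_n}\le C_r\max_B\norm{\sum_{n\in B}f_n}$ when $\abs{b_n}\le1$ (see \cite[Theorem 2.2]{AABW} and its corollaries).

\begin{lemma}\label{lem:signs}
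Let $g_1,\dots,g_m\in\Sym$, and let $J\subset\NN$ be a finite set with $\max_i\abs{g_i(j)}\ge\delta$ for all $j\in J$. Then there are $\varepsilon_i=\pm1$ such that
\[
\Big\lVert\sum_{i=1}^m\varepsilon_ig_i\Big\rVert\ge\delta\,\varphi(\lceil\abs{J}/2\rceil).
\]
\end{lemma}

\begin{proof}
Given $j\in J$, reversing a suitable sign changes $\sum_i\varepsilon_ig_i(j)$ by at least $2\delta$. So this sum has modulus at least $\delta$ for at least half of the choices of signs. Hence some choice works for at least half of the points of $J$.
\end{proof}

The next lemma is a variant of the democracy estimates of \cite{AAW2,AABe}. Like them, it rests on the large coefficient technique of Kalton \cite{Kalton}.

\begin{lemma}\label{lem:weak}
We have $t\,\varphi(\abs{A_t(f)})\lesssim\norm{f}$ for $f\in\Sym$ and $t>0$. Consequently,
\[
\beta(t):=\sup\{s\abs{A_s(f)}\colon\norm{f}\le1,\ 0<s\le t\}
\]
is finite and tends to zero as $t\to0^+$.
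\end{lemma}

\begin{proof}
Choose $\delta$ with $C^2\eta(\delta)+C\delta<1$, and consider the identity $1=\sum_kx_n(k)\,x_n^*(e_k)$. By \eqref{eq:SA}, the terms with $\abs{x_n(k)}\le\delta$ contribute at most $C^2\eta(\delta)$ in absolute value. Those with $\abs{x_n^*(e_k)}\le\delta$ contribute at most $C\delta$. So there is $\kappa(n)\in\NN$ with
\[
\abs{x_n(\kappa(n))}>\delta\quad\text{and}\quad n\in A_\delta(e_{\kappa(n)}).
\]
Apply \eqref{eq:box} to $e_k$ at the threshold $\delta$, with $a_n=\delta\,\overline{\sgn(x_n(k))}$ for $n\in\kappa^{-1}(k)$ and $a_n=0$ otherwise. The $k$th coordinate gives $\delta^2\abs{\kappa^{-1}(k)}\le C$.

Now let $A=A_t(f)$. Lemma~\ref{lem:signs}, applied to $(x_n)_{n\in A}$ and $J=\kappa(A)$, together with \eqref{eq:box} yields
\[
t\delta\,\varphi\big(\lceil\delta^2\abs{A}/(2C)\rceil\big)\le C\norm{f}.
\]
As $\varphi$ is doubling, the first assertion follows. It implies that $\beta(t)\lesssim tm_0+\sup_{m>m_0}m/\varphi(m)$ for every $m_0\in\NN$, which gives the second one.
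\end{proof}

By Lemma~\ref{lem:weak}, for each $t>0$ the sequences $\Fou G_te_k$, $k\in\NN$, have at most $\beta(t)/t$ nonzero entries, all bounded by $C$. So there is a bounded \emph{linear} operator $U_t$ on $\Sym$ with
\[
U_te_k=\Fou G_te_k,\quad k\in\NN.
\]
Since $\norm{\Fou e_k-U_te_k}_\infty\le t$ for all $k$,
\begin{equation}\label{eq:U}
\norm{\Fou f-U_tf}_\infty\le t\norm{f}_1,\quad f\in\Sym.
\end{equation}
The operators $U_t$ will serve as approximate inverses of $T$. The difficulty is to bound them independently of $t$, and we shall do so after discarding finitely many coordinates.

For the rest of this section $\XB$ is quasi-greedy, and we enlarge $C$ so that $\norm{G_tf}\le C\norm{f}$ and $\norm{G_{s,t}f}\le C\norm{f}$. We need two properties of the nonlinear maps $G_t$. The first is that they are almost linear when the error is measured in $\ell_1$.

\begin{lemma}\label{lem:linear}
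Let $f=\sum_{i=1}^m\lambda_if_i$, where $\norm{f_i}\le1$ and $\sum_i\abs{\lambda_i}\le\Lambda$ for some $\Lambda\ge1$. Then
\[
\Big\lVert G_tf-\sum_{i=1}^m\lambda_iG_tf_i\Big\rVert_1\le2C\Lambda^2m\,\beta(t),\quad t>0.
\]
\end{lemma}

\begin{proof}
The difference is a linear combination of the vectors $x_n$ with $n\in\bigcup_iA_{t/\Lambda}(f_i)$, and there are at most $m\Lambda\beta(t)/t$ of them. It also equals $\sum_i\lambda_i(f_i-G_tf_i)-(f-G_tf)$, so its coefficients have modulus at most $2\Lambda t$.
\end{proof}

The second property is that $G_t$ maps vectors with small coordinates to vectors with small coordinates, except on a finite set that depends on $t$.

\begin{lemma}\label{lem:flat}
For every $\epsilon>0$ there is $\delta>0$ such that
\[
\lim_{N\to\infty}\sup_{u\in B_\delta}\norm{Q_NG_tu}_1\le\epsilon\quad\text{for all }t>0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:SA}, it suffices to prove that
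\begin{equation}\label{eq:flat}
\lim_{N\to\infty}\sup_{u\in B_\delta}\norm{Q_NG_tu}_\infty\lesssim\eta(\delta),\quad t,\delta>0.
\end{equation}
Suppose that this limit exceeds $\theta>0$. Then there are $u_i\in B_\delta$ and $j_1<j_2<\cdots$ with $\abs{(G_tu_i)(j_i)}>\theta$. Fix $m$ with $1/\varphi(m)\le\delta$, and put $s=t/(2m)$. The sets $A_s(u_i)$ have bounded cardinality. By the $\Delta$-system lemma, after passing to a subsequence there is a finite set $R$ such that the sets $A_s(u_i)\setminus R$ are pairwise disjoint. As $S_R$ has finite rank, $\norm{Q_NS_R}\le\eta(\delta)$ for some $N$. Dropping finitely many terms, we assume that $j_1>N$.

By Lemma~\ref{lem:signs} and the definition of $\eta$, there are signs $\varepsilon_i$ for which $f=\sum_{i=1}^m\varepsilon_iu_i$ and $g=\sum_{i=1}^m\varepsilon_iG_tu_i$ satisfy
\[
\norm{Q_Ng}\ge\theta\,\varphi(\lceil m/2\rceil),\qquad\norm{f}\le\eta(\delta)\varphi(m),\qquad\norm{g}\le C\eta(1)\varphi(m).
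\]
Put $h=g-G_tf$, so that $\norm{h}\lesssim\varphi(m)$. An index $n\notin R$ lies in at most one set $A_s(u_i)$. Therefore
\[
\abs{x_n^*(h)}\le\abs{x_n^*(f-g)}+\abs{x_n^*(f-G_tf)}\le(t+ms)+t=5t/2.
\]
If moreover $x_n^*(g)\ne0$, then $\abs{x_n^*(f)}>t-ms=t/2$. Hence $h-S_Rh$ is a linear combination of the vectors $x_n$ with $n\in A_{t/2}(f)$, and \eqref{eq:box} gives $\norm{h-S_Rh}\le5C\norm{f}$. From
\[
Q_Ng=Q_NG_tf+Q_N(h-S_Rh)+Q_NS_Rh
\]
we obtain $\theta\,\varphi(\lceil m/2\rceil)\lesssim\eta(\delta)\varphi(m)$. Thus $\theta\lesssim\eta(\delta)$, which proves \eqref{eq:flat}.
\end{proof}

A linear projection has norm zero or at least one. The maps $G_{s,t}$ are idempotent, and the last two lemmas give a similar gap for them. Lowering $s$ one dyadic step at a time never crosses this gap.

\begin{lemma}\label{lem:gap}
For every $\epsilon>0$ there is $0<t\le\epsilon$ such that
\[
\lim_{N\to\infty}\sup_k\norm{Q_NG_{s,t}e_k}_1\le\epsilon\quad\text{for all }s=2^{-i}t,\ i\ge0.
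\]
\end{lemma}

\begin{proof}
We may assume that $\epsilon\le1/4$. Let $\delta$ be given by Lemma~\ref{lem:flat} for $\epsilon/(8C)$. For $0<s\le t$ put
\[
\gamma_N(s)=\sup_k\norm{Q_NG_{s,t}e_k}_1\le C^2,\qquad\gamma(s)=\lim_N\gamma_N(s).
\]
Fix $k$ and let $y=G_{s,t}e_k$. The set $J=\{j\colon\abs{y(j)}>\delta\}$ has at most $C^2/\delta$ elements, and $y=\sum_{j\in J}y(j)e_j+Cu$ with $u\in B_\delta$. We apply Lemma~\ref{lem:linear} at both thresholds $s$ and $t$, with $\Lambda=2C^2$. Since $G_{s,t}y=y$, this gives
\[
y=\sum_{j\in J}y(j)\,G_{s,t}e_j+C\,G_{s,t}u+h,\qquad\norm{h}_1\le C_\delta\beta(t),
\]
where $C_\delta$ depends only on $C$ and $\delta$. Splitting $J$ at $N$ and taking the supremum over $k$, we get for all $M$ and $N$
\begin{multline*}
\gamma_M(s)\le C\sum_{j=1}^N\norm{Q_MG_{s,t}e_j}_1+\gamma_N(s)\gamma_M(s)\\
+C\sup_{u\in B_\delta}\norm{Q_MG_{s,t}u}_1+C_\delta\beta(t).
\end{multline*}
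Choose $t\le\epsilon$ so that $C_\delta\beta(t)\le\epsilon/4$ and $2C\beta(t)\le\epsilon$. Letting first $M$ and then $N$ tend to infinity yields $\gamma(s)\le\gamma(s)^2+\epsilon/2$. In particular,
\begin{equation}\label{eq:gap}
\gamma(s)\le1/2\quad\Longrightarrow\quad\gamma(s)\le\epsilon.
\end{equation}
On the other hand, $\norm{G_{s/2,s}e_k}_1\le Cs\abs{A_{s/2}(e_k)}\le2C\beta(t)$, so $\gamma(s/2)\le\gamma(s)+\epsilon$. Since $\gamma(t)=0$ and $2\epsilon\le1/2$, the lemma follows from \eqref{eq:gap} by induction on $i$.
\end{proof}

We now estimate $U_s$ in terms of a small multiple of itself, which can be absorbed.

\begin{lemma}\label{lem:absorb}
There is a constant $K$ with the following property: for arbitrarily small values of $s>0$ there is $M\in\NN$ such that $\norm{Q_MU_s}\le K$.
\end{lemma}

\begin{proof}
Fix $\epsilon\le1/4$ with $(2C\eta(\epsilon))^r\le1/2$, and let $t$ be given by Lemma~\ref{lem:gap} for $\epsilon/2$. Let $s=2^{-i}t$ and $y_k=G_{s,t}e_k$. Choose $N$ so that $\norm{Q_Ny_k}_1\le\epsilon$ for all $k$. Then choose $M$ so that
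\[
C\sum_{j=1}^N\abs{x_n^*(e_j)}\le s/4,\quad n>M.
\]
Put $V=U_s-U_t$, so that $Ve_k=\Fou y_k$. By \eqref{eq:U}, for all $k$ and all $n>M$,
\[
\abs{(Ve_k)(n)-(U_sQ_Ny_k)(n)}\le\abs{x_n^*(P_Ny_k)}+s\norm{Q_Ny_k}_1\le s/2.
\]
The nonzero entries of $Ve_k$ have moduli in $(s,t]$. Hence, coordinatewise,
\begin{equation}\label{eq:dominate}
\abs{Q_MVe_k}\le2\abs{Q_MU_sQ_Ny_k}\le2\abs{U_tQ_Ny_k}+2\abs{Q_MVQ_Ny_k}.
\end{equation}
The number $\mu=\max\{1,\sup_k\norm{Q_MVe_k}\}$ is finite. The vectors $Q_Ny_k$ and $Q_MVe_j$ all have $\ell_\infty$-norm at most $\epsilon$, so \eqref{eq:strict} gives $\norm{Q_MVQ_Ny_k}\le\eta(\epsilon)C\mu$. By \eqref{eq:dominate},
\[
\mu^r\le1+(2C\norm{U_t})^r+\mu^r/2.
\]
This bounds $\mu$ independently of $i$. Since $\norm{Q_MU_s}^r\le\norm{U_t}^r+(\eta(1)\mu)^r$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $s$ and $M$ as in Lemma~\ref{lem:absorb}, let $E=Q_M-Q_MU_sT$. Then $\norm{E}\le L$ for some $L\ge1$ independent of $s$. By \eqref{eq:U},
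\[
\norm{Ee_n}_\infty\le\norm{\Fou x_n-U_sx_n}_\infty\le Cs,\quad n\in\NN.
\]
Choose $\delta$ with $L\eta(\delta)\le1/2$, and fix such a pair $s$, $M$ with $Cs\le\delta$.

Suppose that $\norm{a_i}=1$ and $Ta_i\to0$. Then $\norm{a_i}_\infty=\norm{\Fou Ta_i}_\infty\to0$. By \eqref{eq:strict}, $\norm{Ea_i}\le1/2$ for large $i$. But
\[
a_i-Ea_i=P_Ma_i+Q_MU_sTa_i\longrightarrow0,
\]
which contradicts $\norm{a_i}=1$. So $T$ is bounded below, and $\XB$ is equivalent to the unit vector basis.
\end{proof}

\section{Orlicz spaces with a unique quasi-greedy basis}\label{sect:Orlicz}\noindent
Let $F$ have monotone index with limit $p\le1$. Changing $F$ away from zero, or multiplying it by a constant, does not change $\ell_F$. So we assume that
\[
F(t)=\exp\int_1^tq(u)\,\frac{du}{u},\quad t>0,
\]
where $q\colon(0,\infty)\to[p/2,2p]$ is continuous and monotone, and $q(0^+)=p$. Put
\[
\rho(f)=\sum_kF(\abs{f(k)}),\qquad\norm{f}=\inf\{\lambda>0\colon\rho(f/\lambda)\le1\}.
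\]
Then $\ell_F=\{f\colon\rho(f)<\infty\}$ is a symmetric sequence space, and $\rho(f)$ lies between $\norm{f}^{p/2}$ and $\norm{f}^{2p}$. In particular $F(1/\varphi(m))=1/m$, and the estimates $t\varphi(m)\lesssim1$ and $mF(t)\lesssim1$ are equivalent. Note also that $F(t)/t^p$ is monotone.

\begin{proposition}\label{prop:strict}
If $\lim_{t\to0^+}F(t)/t^p=\infty$, then $F$ is subadditive and $\ell_F$ is strictly self-galbed.
\end{proposition}

\begin{proof}
If $q$ were nondecreasing, then so would be $F(t)/t^p$. So $q$ is nonincreasing, and $q\le p\le1$. Thus $F(t)/t$ is nonincreasing. It follows that $F$ is subadditive, and that $\norm{f}\le\rho(f)$ whenever $\rho(f)\le1$. For $0<s,t\le1$ let
\[
H(s,t)=\frac{F(st)}{F(s)F(t)}=\exp\int_t^1\big(q(u)-q(su)\big)\frac{du}{u}.
\]
This function is nondecreasing in $s$ and, by symmetry, in $t$. Moreover, $H(1,1)=1$ and $H(0^+,t)=t^p/F(t)$. Therefore $H(\delta,\delta)\to0$ as $\delta\to0^+$. If $\delta\le1$, $a\in B_\delta\cap c_{00}$ and $f_k\in B_\delta$, then
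\[
\rho\Big(\sum_ka(k)f_k\Big)\le\sum_{k,j}F(\abs{a(k)f_k(j)})\le H(\delta,\delta)\sum_kF(\abs{a(k)})\rho(f_k)\le H(\delta,\delta).
\]
Hence $\eta(\delta)\le H(\delta,\delta)$.
\end{proof}

For the converse we use the vectors of Lindenstrauss \cite{Lin}, whose greedy properties in $\ell_1$ and $\ell_p$ were established in \cite{DM,AAW}. We place them on finite trees, so that they span the whole space.

Let $\Tr_h$ be the full binary tree with levels $0,\dots,h$, and let $\Nt$ be the disjoint union of the trees $\Tr_h$, $h\in\NN$. We identify $\Nt$ with $\NN$ by listing the trees one after another, each of them level by level from its root. Let $\pi(n)$ be the parent of $n$. Define $(Df)(n)=f(\pi(n))$, with $(Df)(n)=0$ if $n$ is a root. The map $D$ is nilpotent on each tree. So every formal power series in $D$ defines a linear map on $\FF^\Nt$ that preserves $c_{00}$.

\begin{lemma}\label{lem:tree}
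If $0\le g\in\ell_1$ and $\tau>0$, then
\[
\tau\abs{\{n\colon((I-D/2)^{-1}g)(n)>\tau\}}\le2\norm{g}_1.
\]
\end{lemma}

\begin{proof}
It suffices to work on one tree. Let $c=(I-D/2)^{-1}g$, $v=\max\{c-\tau,0\}$ and $B=\{n\colon c(n)>\tau\}$. On $B$ we have
\[
v+\tau=c=g+Dc/2\le g+Dv/2+\tau/2.
\]
Sum over $B$ and use that $\norm{Dv}_1\le2\norm{v}_1$.
\end{proof}

\begin{proposition}\label{prop:conditional}
If $F(t)/t^p$ is bounded near zero, then $\ell_F$ has a conditional almost greedy Schauder basis.
\end{proposition}

\begin{proof}
If $q$ is nonincreasing, then $F(t)\approx t^p$ near zero and we replace $F$ with $t^p$. So we may assume that $q$ is nondecreasing. Then $F(t)/t^p$ is nondecreasing. The function $\Psi(u)=F(u^{1/p})$ is convex, since $\Psi'(u)=q(u^{1/p})\Psi(u)/(pu)$.

Let $\lambda=2^{-1/p}\le1/2$, $T=I-\lambda D$ and $x_n=Te_n$. These vectors are bounded and span $c_{00}$. Their coefficient transform is $\Fou=\sum_{j\ge0}\lambda^jD^j$, and
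\begin{equation}\label{eq:coef}
\norm{\Fou f}_\infty\le2\norm{f}_\infty,\qquad\abs{\Fou f}^p\le(I-D/2)^{-1}\abs{f}^p.
\end{equation}
In particular $(x_n)_{n\in\Nt}$ is a basis.

We first show that it is almost greedy. Let $\norm{f}\le1$ and $t>0$, and let $f'$ be the restriction of $f$ to the set where $\abs{f}>t/4$. Then $\abs{\Fou f'}>t/2$ on $A_t(f)$. By \eqref{eq:coef} and Lemma~\ref{lem:tree},
\[
(t/2)^p\abs{A_t(f)}\le2\norm{f'}_p^p\le2\,\frac{(t/4)^p}{F(t/4)}\,\rho(f).
\]
So $\abs{A_t(f)}F(t/4)\le2$. By homogeneity, $t\varphi(\abs{A_t(f)})\lesssim\norm{f}$ for all $f$ and $t$. This gives the lower bound in
\[
\varphi(\abs{A})\lesssim\Big\lVert\sum_{n\in A}x_n\Big\rVert\le2\varphi(3\abs{A}),
\]
so the basis is democratic. Now let $A$ be a nonempty greedy set of $f$, and let $t=\min_{n\in A}\abs{x_n^*(f)}$. Then $t\varphi(\abs{A})\lesssim\norm{f}$, because $A\subset A_{t/2}(f)$ when $t>0$. The coefficients of $f-S_Af$ are bounded by $t$, so $\norm{f-S_Af}_\infty\le2t$. Since $S_Af$ has at most $3\abs{A}$ nonzero coordinates,
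\[
\norm{S_Af}\lesssim\norm{f}+t\varphi(3\abs{A})\lesssim\norm{f}.
\]

Next we check the Schauder property. If $A$ is an initial segment of $\Nt$, then $S_Af$ equals $f$ on $A$, equals $f-\Fou f$ on $B=\pi^{-1}(A)\setminus A$, and vanishes elsewhere. The set $B$ is contained in two levels of one tree. For any level $\Gamma$ of a tree, \eqref{eq:coef} and the convexity of $\Psi$ give
\[
\sum_{n\in\Gamma}F(\lambda\abs{x_n^*(f)})\le\sum_{j\ge0}2^{-j-1}\sum_{n\in\Gamma}F(\abs{(D^jf)(n)})\le\rho(f)/2.
\]
Here we used that a node $j$ levels above $\Gamma$ has $2^j$ descendants in $\Gamma$. So the partial sum projections are uniformly bounded.

Finally, fix $J\in\NN$. Let $g$ equal $u=1/\varphi(2^i)$ on level $i$ of $\Tr_{i+J}$ and vanish elsewhere. Then $\norm{g}=1$, and $\Fou g=\sum_{j=0}^J(\lambda D)^jg$ is a sum of disjointly supported terms. Reversing the signs of the terms with odd $j$ produces the vector
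\[
T\sum_{j=0}^J(-\lambda D)^jg=g+2\sum_{j=1}^J(-\lambda D)^jg.
\]
The value of $\rho$ at this vector is at least $\sum_{j=1}^J2^jF(\lambda^ju)/F(u)$, which tends to $J$ as $i\to\infty$. Hence the basis is conditional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Orlicz}]
The unit vector basis is unconditional, so (i) implies (ii). Since $F(t)/t^p$ is monotone, Proposition~\ref{prop:conditional} shows that (ii) implies (iii). Proposition~\ref{prop:strict} shows that (iii) implies (iv), and Theorem~\ref{thm:main} shows that (iv) implies (i).
\end{proof}

\section{A critical exponent for truncation quasi-greedy bases}\label{sect:TQG}\noindent
In this section $\ell_F=\ell^p(\log\ell)^\alpha$ with $0<p\le1$ and $\alpha>0$, and $F$ is normalized as in Section~\ref{sect:Orlicz}. Thus $F$ is subadditive and, on each bounded interval,
\begin{equation}\label{eq:Leibniz}
F(t)\approx t^p\big(1+\log_2^+(1/t)\big)^\alpha,\qquad F(st)\lesssim F(s)\,t^p+s^pF(t).
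\end{equation}
For a truncation quasi-greedy basis the maps $G_t$ need not be uniformly bounded, but Lemma~\ref{lem:weak} and the operators $T$ and $U_t$ are still available. When $\alpha\ge1/2$, a direct estimate of $I-U_tT$ replaces the rest of Section~\ref{sect:main}.

\begin{lemma}\label{lem:sum}
Let $\alpha\ge1/2$, and let $(x_n)_{n=1}^\infty$ be a truncation quasi-greedy basis of $\ell_F$. For $\nu\in\NN$ put $t_\nu=2^{-2^\nu}$ and $E_\nu=I-U_{t_\nu}T$. Then
\[
\sup_n\sum_{\nu=1}^\infty\norm{E_\nu e_n}_p^p<\infty.
\]
\end{lemma}

\begin{proof}
Write $L=2^\nu$ and $t=2^{-L}$. We have $E_\nu e_n=e_n-\sum_kx_n(k)U_te_k$, and $\norm{E_\nu e_n}_\infty\le Ct$ by \eqref{eq:U}. Treating the $n$th coordinate separately, we obtain
\begin{equation}\label{eq:column}
\norm{E_\nu e_n}_p^p\le(Ct)^p+\sum_k\sum_{i\in A_t(e_k)}\min\{Ct,\abs{x_n(k)\,x_i^*(e_k)}\}^p.
\end{equation}
Fix $k$ with $b:=\abs{x_n(k)}>0$, and put $j=1+\log_2^+(1/b)$. Split $A_t(e_k)$ into the sets $\Omega_0=A_1(e_k)$ and $\Omega_l=A_{2^{-l}}(e_k)\setminus A_{2^{1-l}}(e_k)$, $1\le l\le L$. On $\Omega_l$ we have $\abs{x_i^*(e_k)}\lesssim2^{-l}$. By Lemma~\ref{lem:weak},
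\[
\abs{\Omega_l}\lesssim1/F(2^{-l})\lesssim2^{lp}(1+l)^{-1/2}.
\]
So the inner sum in \eqref{eq:column} is at most a constant times
\[
b^p\sum_{l=0}^L(1+l)^{-1/2}w_l,\quad\text{where }w_l=\min\{2^{l-L+j},1\}^p.
\]
The sequence $(w_l)$ is nondecreasing, and $\sum_{l=0}^Lw_l\lesssim\min\{L,j\}$. By Chebyshev's sum inequality, the last expression is at most a constant times $b^pL^{-1/2}\min\{L,j\}$. Now
\[
b^p\sum_{\nu=1}^\infty2^{-\nu/2}\min\{2^\nu,j\}\lesssim b^pj^{1/2}\lesssim F(b).
\]
Summing \eqref{eq:column} over $\nu$ gives $\sum_\nu\norm{E_\nu e_n}_p^p\lesssim1+\rho(x_n)\lesssim1$.
\end{proof}

Below the exponent $1/2$ we use the square root of the operator from Proposition~\ref{prop:conditional}.

\begin{proposition}\label{prop:root}
If $p=1$ and $0<\alpha<1/2$, then $\ell_F$ has a truncation quasi-greedy basis that is not equivalent to the unit vector basis.
\end{proposition}

\begin{proof}
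Write $(1-z)^{1/2}=\sum_jc_jz^j$ and $(1-z)^{-1/2}=\sum_jd_jz^j$. Then $\abs{c_j}\approx(1+j)^{-3/2}$, and $(d_j)$ decreases from $d_0=1$ with $d_j\approx(1+j)^{-1/2}$. The vectors $x_n=(I-D/2)^{1/2}e_n$, $n\in\Nt$, span $c_{00}$, and
\[
\rho(x_n)\le\sum_{j\ge0}2^jF(2^{-j}\abs{c_j})\lesssim\sum_{j\ge0}(1+j)^{\alpha-3/2}<\infty.
\]
Their coefficient transform $\Fou=\sum_jd_j(D/2)^j$ satisfies $\norm{\Fou f}_\infty\le2\norm{f}_\infty$, so they form a basis. If $n$ is the root of $\Tr_h$, then $\norm{\Fou e_n}_1=\sum_{j=0}^hd_j$, which is unbounded in $h$. So this basis is not equivalent to the unit vector basis.

As $\ell_F$ is self-galbed, $\norm{\sum_{n\in A}\varepsilon_nx_n}\lesssim\varphi(\abs{A})$ whenever $\abs{\varepsilon_n}=1$. Hence truncation quasi-greediness will follow from
\[
\abs{A_t(f)}\lesssim1/F(t),\quad\norm{f}\le1,\ t>0.
\]
The set $A_t(f)$ is empty for $t\ge2$, and $F$ is doubling, so it suffices to consider $t=16^{-J}$ with $J\in\NN$. Write $f=f_1+f_2$, where $f_1$ is the restriction of $f$ to the set where $\abs{f}>4^{-J}$. Then $\norm{f_1}_1\le1$ and $\norm{f_2}_1\lesssim J^{-\alpha}$. The vector $f_1$ has at most $4^J$ nonzero coordinates, so $\sum_{j<J}d_j(D/2)^jf_1$ has at most $8^J$. At all other coordinates,
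\[
\abs{\Fou f}\le(I-D/2)^{-1}\big(d_J\abs{f_1}+\abs{f_2}\big).
\]
By Lemma~\ref{lem:tree},
\[
\abs{A_t(f)}\lesssim8^J+16^J\big(J^{-1/2}+J^{-\alpha}\big)\lesssim16^JJ^{-\alpha}\approx1/F(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TQG}]
The second assertion follows from Proposition~\ref{prop:conditional} if $\alpha\le0$, and from Proposition~\ref{prop:root} if $0<\alpha<1/2$.

Let $\alpha\ge1/2$, and suppose that the operator $T$ associated with a truncation quasi-greedy basis is not bounded below. Pick $a_i$ with $\rho(a_i)=1$ and $Ta_i\to0$. Then $\norm{a_i}_\infty\to0$. Since $t^p/F(t)\to0$ at zero, also $\norm{a_i}_p\to0$. For each fixed $\nu$ we have $a_i-E_\nu a_i=U_{t_\nu}Ta_i\to0$. By subadditivity and \eqref{eq:Leibniz}, as $i\to\infty$,
\begin{align*}
1-o(1)\le\rho(E_\nu a_i)&\lesssim\sum_nF(\abs{a_i(n)})\norm{E_\nu e_n}_p^p+\norm{a_i}_p^p\sup_n\rho(E_\nu e_n)\\
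&=\sum_nF(\abs{a_i(n)})\norm{E_\nu e_n}_p^p+o(1).
\end{align*}
The implicit constant does not depend on $\nu$, because $\norm{E_\nu e_n}_\infty\le C$. Sum over $\nu=1,\dots,N$ and let $i\to\infty$. Lemma~\ref{lem:sum} gives $N\lesssim1$ for every $N$, which is absurd.
\end{proof}

Thus, for $0<\alpha<1/2$, the space $\ell(\log\ell)^\alpha$ has a unique quasi-greedy basis but not a unique truncation quasi-greedy basis. In particular, quasi-greediness cannot be weakened to truncation quasi-greediness in Theorem~\ref{thm:main}. We do not know whether the exponent $1/2$ is optimal when $p<1$.

We finish with a consequence for partial unconditionality. Albiac, Ansorena and Berasategui \cite[Theorem 1.5]{AAB} proved that the truncation quasi-greedy bases of a quasi-Banach space are exactly the bounded-oscillation unconditional bases of \cite{DOSZ}, and that it suffices to test oscillation one. That is, a basis is truncation quasi-greedy if and only if there is a constant $C$ such that
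\begin{equation}\label{eq:BOU}
\norm{S_Af}\le C\norm{f}\quad\text{whenever }\abs{x_n^*(f)}\text{ is constant on the finite set }A.
\end{equation}
Combining this with Theorems~\ref{thm:Orlicz} and~\ref{thm:TQG} gives the following.

\begin{corollary}
Every basis of $\ell(\log\ell)^\alpha$ that satisfies \eqref{eq:BOU} is unconditional if and only if $\alpha\ge1/2$.
\end{corollary}

\end{document}
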